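\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\modu}{mod}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
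\newcommand{\hL}{\widehat{\Lambda}}

\begin{document}

\begin{center}
\textbf{THE LATTICE OF THICK SUBCATEGORIES OF THE DERIVED CATEGORY\\ OF A GENTLE ALGEBRA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all thick subcategories of the bounded derived category of any gentle algebra, and of the perfect derived category of any graded gentle algebra, over an arbitrary field. They correspond to subsurfaces of the geometric model together with sets of parameters on disjoint simple closed curves. This includes the thick subcategories generated by band objects, whose classification was open.
\end{abstract}

\section{Introduction}

This paper determines every thick subcategory of the derived category of a gentle algebra. A \emph{thick} subcategory is a triangulated subcategory containing the direct summands of its objects, and $\thick(\cX)$ denotes the smallest one containing a set $\cX$. Complete lists of thick subcategories are rare. They are known, for example, for perfect complexes over a commutative noetherian ring, by work of Hopkins and Neeman \cite{NeemanChrom}, for Dynkin quivers \cite{IT}, and for smooth projective curves of genus at most one \cite{EL,HO}.

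Gentle algebras go back to Assem and Skowro\'nski \cite{AS}. The indecomposable objects of their derived categories are the string and band objects of Bekkert and Merklen \cite{BM}; morphisms and cones were computed in \cite{ALP,CPS}. Haiden, Katzarkov and Kontsevich \cite{HKK}, Lekili and Polishchuk \cite{LP}, and Opper, Plamondon and Schroll \cite{OPS} expressed these categories in terms of a marked surface. String objects become arcs, and band objects become closed curves carrying a parameter.

Broomhead \cite{Broomhead} used non-crossing arcs to classify the thick subcategories of discrete derived categories. Kop\v{r}iva and \v{S}\v{t}ov\'i\v{c}ek \cite{KS} described semiorthogonal decompositions for gentle algebras by cuts of the surface. The work closest to ours is that of Page \cite{Page}. For an ungraded gentle algebra of finite global dimension over an algebraically closed field, Page identifies the Ext-connected thick subcategories generated by finitely many string objects with equivalence classes of arc-collections. The case of band objects is left aside there, and is recorded as open in the survey \cite{Schroll26}. We settle that case. We also drop the assumptions of connectedness, finite generation and finite global dimension, and allow any field.

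Section 2 fixes notation. Until Section 6.3, $\Lambda$ is a graded gentle algebra of finite global dimension. Our method is to avoid computing cones, and instead to decide membership of a thick subcategory by testing against all objects of the unbounded derived category. These objects are not classified. Nevertheless, in Section 3 we attach to each such object $M$ a set $\supp M$ of geodesics on the surface, and in Section 4 we show that it controls the morphisms into $M$.

\textbf{Theorem} (Theorem~\ref{thm:supp}). Let $Y$ be a string or band object with curve $\gamma$. If $\gamma$ crosses a member of $\supp M$, then $\Hom^*(Y,M)\neq0$. If $\gamma$ neither crosses a member of $\supp M$ nor is one, then $\Hom^*(Y,M)=0$.

The support plays the part of the functorial filtrations used for homotopy categories by Bennett-Tennenhaus \cite{BT}. The theorem is modelled on the relation between supports and intersection numbers of geodesic currents \cite{Bonahon}. Unbounded complexes running along closed curves were already used as test objects in \cite{Page}.

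Section 5 introduces \emph{regions}, which are certain open subsurfaces with geodesic boundary. An \emph{admissible pair} $(R,Z)$ consists of a region $R$ and a set $Z$ of band parameters on disjoint simple closed curves outside $R$. Let $\sT(R,Z)$ be the category of direct sums of shifts of the string and band objects which lie in $R$ or have their parameter in $Z$. Section 6 contains the main results.

\textbf{Theorem} (Theorem~\ref{thm:gen}). Let $\cX$ be any set of string and band objects. Then $\thick(\cX)=\sT(R,Z)$. Here $Z$ records the bands of $\cX$ whose curves cross no curve of $\cX$, and $R$ is the region filled by the remaining curves.

In particular, one band object with a self-crossing generates all band objects, with all parameters, in the region that it fills.

\textbf{Theorem} (Theorem~\ref{thm:main}). The map $(R,Z)\mapsto\sT(R,Z)$ is an isomorphism of posets
\[
\{\text{admissible pairs}\}\longrightarrow\{\text{thick subcategories of }\per\Lambda\}.
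\]

Page's poset is the part of this lattice formed by the connected regions with a marked point (Corollary~\ref{cor:conn}). Finally we remove the assumption on global dimension.

\textbf{Theorem} (Theorem~\ref{thm:nonsmooth}). For every graded gentle algebra $\Lambda$ the lattice of thick subcategories of $\per\Lambda$ is an explicit interval in a lattice of admissible pairs. The same holds for $\sD^b(\modu\Lambda)$ for every ungraded gentle algebra $\Lambda$.

Section 7 gives examples.

\section{Background}

\subsection{The derived category of a gentle algebra}

Let $\sk$ be a field. An \emph{ordered graph} is a connected, locally finite graph $\Gamma$ with at least one edge, with a linear order on the half-edges at each vertex and an integer $\deg h$ for each half-edge $h$. We write $i(h)$ for the edge containing $h$.

The graded algebra $\Lambda=\Lambda(\Gamma)$ has the following basis. There are orthogonal idempotents $e_i$, one for each edge. For each pair $h<h'$ at a common vertex there is an element $p(h,h')\in e_{i(h)}\Lambda e_{i(h')}$ of degree $\deg h'-\deg h$. We set $p(h,h')p(h',h'')=p(h,h'')$, and all other products of two such elements are zero. The connected finite-dimensional graded gentle algebras are exactly the algebras $\Lambda(\Gamma)$ with $\Gamma$ finite; see \cite{Schroll15} and \cite[Section 1]{OPS}.

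Until Section 6.3 we fix such an algebra $\Lambda$ of finite global dimension. We write $\sD(\Lambda)$ for the derived category of all right dg modules and $\sD=\per\Lambda$ for its compact objects. If $\Lambda$ is ungraded then $\sD=\sD^b(\modu\Lambda)$. We put $\Hom^*(X,M)=\bigoplus_n\Hom_{\sD(\Lambda)}(X,M[n])$.

\begin{defn}
A \emph{minimal complex} on an ordered graph is a dg module $M=\bigoplus_iV_i\otimes e_i\Lambda$, where the $V_i$ are graded vector spaces of any dimension and the differential has the form
\[
d(v\otimes e_i)=\sum_{i(h')=i}\ \sum_{h<h'}d_{h,h'}(v)\otimes p(h,h'),\qquad d_{h,h'}\colon V_{i(h')}\to V_{i(h)}.
\]
\end{defn}

The equation $d^2=0$ says that $\sum_{h<h'<h''}d_{h,h'}d_{h',h''}=0$ for all $h<h''$. This is a separate condition at each vertex.

\begin{lem}\label{lem:min}
Every object of $\sD(\Lambda)$ is isomorphic to a minimal complex. If $X$ and $M$ are minimal, then $\Hom^*(X,M)$ is the cohomology of $\Hom_\Lambda(X,M)$. Minimal complexes of finite rank are compact, and minimal complexes which are isomorphic in $\sD(\Lambda)$ are isomorphic as dg modules.
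\end{lem}

\begin{proof}
Let $N$ be an acyclic dg module which is projective as a graded module, and let $N_0$ be its submodule of cycles. The sequence $0\to N_0\to N\to N_0[1]\to0$ makes $N_0$ its own syzygy up to shift. So $N_0$ is projective and $N$ is contractible. Applying this to the cone of a semifree resolution, we see that each minimal complex is homotopy equivalent to a semifree module. This gives the assertions on $\Hom^*$ and compactness.

A semifree module is the sum of a minimal complex and a contractible one: split off the part of the differential which is non-zero modulo the radical. Finally, a homotopy equivalence of minimal complexes is invertible modulo the nilpotent radical, hence invertible.
\end{proof}

\begin{lem}[Neeman \cite{NeemanLoc}]\label{lem:neeman}
Let $\cX\subseteq\sD$ and $Y\in\sD$. Then $Y\in\thick(\cX)$ if and only if $\Hom^*(Y,M)=0$ for every $M\in\sD(\Lambda)$ with $\Hom^*(\cX,M)=0$.
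\end{lem}

\begin{proof}
Necessity is clear. By \cite[Lemmas 1.7 and 2.2]{NeemanLoc}, there is a triangle $Y'\to Y\to M$ with $\Hom^*(\cX,M)=0$ and $Y'$ in the localising subcategory generated by $\cX$, and the compact objects of that subcategory form $\thick(\cX)$. If $Y\to M$ vanishes then $Y$ is a summand of $Y'$.
\end{proof}

\subsection{Homotopy strings and bands}

Let $\pi\colon\tG\to\Gamma$ be the universal cover and $G$ its deck group. The tree $\tG$ is again an ordered graph. A \emph{path} is an edge path in $\tG$ without backtracking which has at least one edge. It may be infinite at either end.

Let $\gamma$ be a path with consecutive edges $i_j$. The minimal complex $\tX(\gamma)$ on $\tG$ has one generator $x_j\in V_{i_j}$ for each $j$. Suppose $\gamma$ passes from $i_j$ to $i_{j+1}$ through the half-edges $h$ and $h'$. We put $d_{h,h'}x_{j+1}=x_j$ if $h<h'$, and $d_{h',h}x_j=x_{j+1}$ if $h'<h$. This determines the difference of degrees $|x_{j+1}|-|x_j|=\delta(h,h')$. It depends only on the images of $h$ and $h'$ in $\Gamma$, and
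\begin{equation}\label{eq:delta}
\delta(h',h)=-\delta(h,h').
\end{equation}
So $\tX(\gamma)$ is defined up to shift. Replacing each $e_i$ by $e_{\pi(i)}$ gives a minimal complex $X(\gamma)$ over $\Lambda$. For finite $\gamma$ this is a \emph{string object}.

Now let $c$ be the axis of a non-trivial element of $G$, and suppose a generator of its stabiliser sends $i_j$ to $i_{j+r}$. We call $c$ \emph{gradable} if the sum of $\delta$ over one period is zero; this sum is the winding number of $c$ up to sign. In that case $t\colon x_j\mapsto x_{j+r}$ makes $X(c)$ a complex of free modules over $A=\sk[t,t^{-1}]$. We fix $t$ and the degrees of the $x_j$ once for each $G$-orbit of axes.

Let $\cP$ be the infinite set of monic irreducible polynomials other than $t$. The \emph{band objects} are
\[
Y(c,f^n)=X(c)/f(t)^nX(c),\qquad f\in\cP,\ n\geq1.
\]

\begin{thm}[{\cite{BM,BD17}; in the graded case \cite[Theorem 4.3]{HKK} and \cite{OPS}}]\label{thm:ind}
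The category $\sD$ is Krull--Schmidt. Up to shift, its indecomposable objects are the string objects $X(\gamma)$ and the band objects $Y(c,f^n)$, where $\gamma$ and $c$ are taken modulo $G$, and this list has no repetitions.
\end{thm}

\subsection{The geometric model}

The linear orders induce cyclic orders, so $\Gamma$ thickens to a compact oriented surface $\Sigma$. At a vertex $v$ with half-edges $h_1<\dots<h_r$ we attach two \emph{legs}, ending at points $\circ_v$ and $\bullet_v$ of $\partial\Sigma$, in the cyclic order $\circ_v,h_1,\dots,h_r,\bullet_v$. The $\circ_v$ are the \emph{marked points} and the $\bullet_v$ are the \emph{stops}. They alternate along the boundary. Finite global dimension means that every boundary component has a marked point \cite{LP,OPS}.

Identify the interior $\Sigma^\circ$ with $\HH/G$, where $G$ acts as a Fuchsian group without parabolic elements. We write $L(H)\subseteq S^1$ for the limit set of a subgroup $H$, and put $L=L(G)$ and $\Omega=S^1\smallsetminus L$. Then $\Sigma=(\HH\cup\Omega)/G$. The tree $\tG$ and its legs embed in the closed disc, and the ends of $\tG$ are the points of $L$. For a marked point $m\in\Omega$, let $I_m\subseteq\Omega$ be the closed interval around $m$ bounded by the two neighbouring stops. We refer to \cite{Beardon} for standard facts on Fuchsian groups.

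\begin{defn}
An \emph{arc} is a geodesic of $\HH$ joining two marked points. A \emph{closed curve} is the axis of a non-trivial element of $G$. A \emph{curve} is an arc or a closed curve; all arcs count as gradable. A \emph{line} is a geodesic each of whose endpoints is a stop or a point of $L$. Two geodesics \emph{cross} if their endpoints are distinct and interlace.
\end{defn}

We use the same words for the images in $\Sigma^\circ$, where two geodesics cross if some of their lifts do. Thus a curve may cross itself.

We identify an arc or a line with the path that has the same endpoints, once legs are added at its finite ends. In this way arcs correspond to finite paths and lines correspond to arbitrary paths. Every closed curve is a line. For an arc $\gamma$, let $\gamma^\bullet$ be the line with the same path. It is obtained by moving each endpoint $\circ_v$ to $\bullet_v$.

\section{Preliminaries}

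\subsection{The support of an unbounded complex}

A minimal complex $M$ over $\Lambda$ pulls back to a $G$-invariant minimal complex $\tM$ on $\tG$, with the same spaces $V_i$ and maps $d_{h,h'}$. We have $\tM e_i=Me_{\pi(i)}$.

A \emph{block} is a finite subtree $B\subseteq\tG$, with at least one edge, in which every vertex is either a leaf of $B$ or has all of its edges in $B$. Balls of positive radius are blocks. Keeping only the $V_i$ and $d_{h,h'}$ that belong to $B$ gives a minimal complex $M_B$ on $B$. If $B$ contains all edges at both ends of $i$, then $M_Be_i=\tM e_i$.

For blocks $B\subseteq B'$, restriction from $B'$ to $B$ is the tensor product with the quotient $\Lambda(B)$ of $\Lambda(B')$, so it preserves direct sums. It sends $\tX(\gamma)$ to $\tX(\gamma\cap B)$, which we read as zero if $\gamma\cap B$ has no edge.

\begin{lem}\label{lem:A}
Every minimal complex on a block $B$ is a direct sum of shifts of string objects. For two string objects on $B$, the space $\Hom^*$ has dimension at most one.
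\end{lem}

\begin{proof}
The quiver of $\Lambda(B)$ is a tree, so the grading can be removed by shifting projectives. Then $\Lambda(B)$ is derived equivalent to the path algebra of a linearly oriented quiver of type $A$. See \cite{AH}, or \cite[Section 3]{HKK}, where this is the independence of the Fukaya category of a disc from the choice of arcs.

That path algebra is hereditary and serial, so every complex over it, of any size, is a direct sum of shifts of interval modules. For two interval modules $\dim\Hom^*\leq1$. Now apply Theorem~\ref{thm:ind} and Lemma~\ref{lem:min} to $\Lambda(B)$.
\end{proof}

\begin{defn}
The \emph{support} $\supp M$ is the set of lines $\ell$ in $\HH$ such that, for every block $B$ containing an edge of $\ell$, some shift of $\tX(\ell\cap B)$ is a direct summand of $M_B$.
\end{defn}

The support is $G$-invariant, so we may also regard it as a set of lines in $\Sigma^\circ$.

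\begin{lem}\label{lem:ext}
Up to shift, every string summand of $M_B$ is $\tX(\ell\cap B)$ for some $\ell\in\supp M$.
\end{lem}

\begin{proof}
Choose blocks $B=B_0\subseteq B_1\subseteq\cdots$ exhausting $\tG$. Suppose a shift of $\tX(w_n)$ is a summand of $M_{B_n}$. Decompose $M_{B_{n+1}}$ into strings and restrict to $B_n$. As $\tX(w_n)$ is finite-dimensional and indecomposable, the Krull--Schmidt theorem gives a summand of $M_{B_{n+1}}$ whose path $w_{n+1}$ satisfies $w_{n+1}\cap B_n=w_n$. The union of the $w_n$ is a line $\ell$ with $\ell\cap B_n=w_n$. Every block lies in some $B_n$, so $\ell\in\supp M$.
\end{proof}

\begin{lem}\label{lem:std}
For an arc $\gamma$, the support of $X(\gamma)$ is the set of lifts of $\gamma^\bullet$. For a closed curve $c$, the support of $X(c)$, and of any band object on $c$, is the set of lifts of $c$.
\end{lem}

\begin{proof}
In each case the pull-back is a direct sum of shifts of complexes $\tX(\ell)$, where $\ell$ runs with repetitions through the stated lifts. For $Y(c,f^n)$ each lift occurs $n\deg f$ times, because the isomorphisms along a path in a tree can be trivialised. Only finitely many lifts contain a given edge. So a line which agrees on each block with some lift is itself a lift.
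\end{proof}

\subsection{Morphisms along a path}

Let $\gamma$ be a curve in $\HH$, with edges $i_j$. Let $C(\gamma,M)$ be the complex of those homomorphisms $\tX(\gamma)\to\tM$ which vanish on all but finitely many generators. Up to shifts of its terms,
\[
C(\gamma,M)=\bigoplus_j\tM e_{i_j},
\]
and the differential maps the $j$th term to the terms $j-1$, $j$ and $j+1$. For an arc, this complex computes $\Hom^*(X(\gamma),M)$. For a line $\ell$ we define $C(\gamma,\ell)$ in the same way, with $\tX(\ell)$ in place of $\tM$. Note that $\tX(\ell)e_i=0$ unless $i$ has a vertex on $\ell$.

\begin{lem}\label{lem:cross}
Suppose $\gamma$ and $\ell$ have finitely many edges in common. Then $C(\gamma,\ell)$ is finite-dimensional, and it is acyclic if and only if $\gamma$ and $\ell$ do not cross.
\end{lem}

\begin{proof}
If $\gamma$ is closed, replace it by a finite subpath which contains every edge of $\gamma$ touching $\ell$ and whose end vertices are not on $\ell$. This changes neither the complex nor whether there is a crossing. So let $\gamma$ be an arc from $\circ_u$ to $\circ_{u'}$. Computing in a large block, Lemma~\ref{lem:A} shows that the total cohomology has dimension at most one. It therefore vanishes exactly when $\dim C(\gamma,\ell)$ is even.

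Let $i$ be an edge with half-edges $h$ at $v$ and $\bar h$ at $\bar v$. Then $\dim\tX(\ell)e_i$ is the number of half-edges $h'$ of $\ell$ with $h'<h$ at $v$, plus the number with $h'\leq\bar h$ at $\bar v$. Draw a route from $\circ_v$ to $\circ_{\bar v}$ as follows. Circle $v$ until just before $h$, follow the side of $i$ to arrive just after $\bar h$, and circle $\bar v$ backwards to its marked leg. This route meets the path $\ell$ in exactly the half-edges just counted, and it meets no leg ending at a stop. So $\dim\tX(\ell)e_i$ is odd exactly when $\ell$ separates $\circ_v$ from $\circ_{\bar v}$. Summing over the edges of $\gamma$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:summand}
Let $K$ be a finite subpath of $\gamma$, and let $B$ be a block containing the $3$-neighbourhood of $K$. Write $M_B=\bigoplus_\alpha\tX(\ell_\alpha\cap B)[s_\alpha]$ with $\ell_\alpha\in\supp M$. Let $S$ be the set of $\alpha$ with $\ell_\alpha\cap\gamma\subseteq K$. Then
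\[
\bigoplus_{\alpha\in S}C(\gamma,\ell_\alpha)[s_\alpha]
\]
is a direct summand of the complex $C(\gamma,M)$, and the projection onto it kills all but finitely many terms. Any given line of $\supp M$ with a vertex in $K$ can be taken to be one of the $\ell_\alpha$.
\end{lem}

\begin{proof}
Write $M_B=W\oplus W'$, where $W$ collects the summands indexed by $S$. Let $J_0$ be the set of $j$ such that $i_j$ has a vertex in $K$, and let $J_1$ consist of $J_0$ and the indices adjacent to it. For $j\in J_1$ we have $\tM e_{i_j}=We_{i_j}\oplus W'e_{i_j}$, and $We_{i_j}=0$ unless $j\in J_0$. The differential only connects equal or adjacent indices. Hence
\[
\bigoplus_{j\in J_0}We_{i_j}\qquad\text{and}\qquad\bigoplus_{j\in J_1}W'e_{i_j}\oplus\bigoplus_{j\notin J_1}\tM e_{i_j}
\]
are complementary subcomplexes. The first is the stated sum. The last assertion follows from the definition of the support and the Krull--Schmidt theorem.
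\end{proof}

\section{Morphisms from string and band objects}

Let $c$ be a gradable closed curve. Precomposition with $t$ makes $C=C(c,M)$ a complex of free $A$-modules. The map $\varphi\mapsto\bigl(x\mapsto\sum_nt^n\otimes\varphi(t^{-n}x)\bigr)$ identifies it with $\Hom_{A\otimes\Lambda}(X(c),A\otimes M)$. For $g=f^n$ with $f\in\cP$, the $A$-module $A/(g)$ is isomorphic to its $\sk$-dual. Therefore
\[
C/gC\cong\Hom_{A\otimes\Lambda}\bigl(X(c),\Hom_\sk(A/(g),M)\bigr)\cong\Hom_\Lambda(Y(c,g),M).
\]
The long exact sequence in cohomology now gives
\begin{equation}\label{eq:band}
\Hom^*(Y(c,f^n),M)=0\iff f(t)\text{ acts bijectively on }H^*C(c,M).
\end{equation}

\begin{thm}\label{thm:supp}
Let $M$ be a minimal complex, and let $Y$ be a string or band object with curve $\gamma$.
\begin{enumerate}
\item If $\gamma$ crosses a line of $\supp M$, then $\Hom^*(Y,M)\neq0$.
\item If $\gamma$ crosses no line of $\supp M$ and $\gamma\notin\supp M$, then $\Hom^*(Y,M)=0$.
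\end{enumerate}
\end{thm}

\begin{proof}
Fix a lift of $\gamma$. If $\gamma$ is an arc, apply Lemma~\ref{lem:summand} with $K=\gamma$. The summand found there is all of $C(\gamma,M)$, and both statements follow from Lemma~\ref{lem:cross}. So let $Y=Y(c,f^n)$ and $C=C(c,M)$.

(1) Let $\ell\in\supp M$ cross $c$. Then $\ell\cap c$ is finite and non-empty. By Lemmas~\ref{lem:cross} and~\ref{lem:summand}, a shift of the non-acyclic complex $C(c,\ell)$ is a summand of $C$. Hence there is a linear form $\varphi\colon C\to\sk$ which kills all boundaries and all but finitely many terms, but does not kill every cycle. For $z\in C$ the sum
\[
\Phi(z)=\sum_{a\in\mathbb Z}\varphi(t^{-a}z)\,t^a
\]
is finite, and $\Phi$ induces a non-zero $A$-linear map $H^*C\to A$. Its image is a non-zero ideal of $A$, on which multiplication by $f(t)$ is not surjective. So $f(t)$ is not surjective on $H^*C$, and \eqref{eq:band} applies.

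(2) We first bound the overlap of $c$ with the lines of $\supp M$. Since $c\notin\supp M$, there is a block $B_0$ containing an edge of $c$ such that no shift of $\tX(c\cap B_0)$ is a summand of $M_{B_0}$. Let $q$ be the path $c\cap B_0$ prolonged along $c$ by one edge at each end. A line containing $q$ meets $B_0$ exactly in $c\cap B_0$, so it is not in $\supp M$. By $G$-invariance the same holds for the translates of $q$ along $c$. Hence there is an $N$ such that each line of $\supp M$ shares at most $N$ edges with $c$.

Let $z\in C$ be a cycle. It involves only the terms indexed by some finite subpath $K_0$ of $c$. Let $K$ be the $N$-neighbourhood of $K_0$ in $c$, and apply Lemma~\ref{lem:summand}. If $z$ has a non-zero component belonging to $\alpha$, then $\ell_\alpha$ has a vertex in $K_0$, and so $\alpha\in S$. Thus $z$ lies in $\bigoplus_{\alpha\in S}C(c,\ell_\alpha)[s_\alpha]$, which is acyclic by Lemma~\ref{lem:cross}. So $H^*C=0$, and \eqref{eq:band} applies.
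\end{proof}

We also need two known facts about tubes (compare \cite{ALP,Page}), which are quickly proved in this setting.

\begin{lem}\label{lem:tube}
Let $c$ be a gradable closed curve, $f,g\in\cP$ and $n\geq1$.
\begin{enumerate}
\item $\thick(Y(c,f^n))=\thick(Y(c,f))$.
\item If $c$ is simple and $f\neq g$, then $\Hom^*(Y(c,g^n),Y(c,f))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The right side of \eqref{eq:band} does not involve $n$, so (1) follows from Lemma~\ref{lem:neeman}.

For (2), the complex $C(c,Y(c,f))$ is the sum of $\deg f$ copies of $C(c,c')$ for each lift $c'$ of the curve. A lift $c'\neq c$ has finite overlap with $c$ and does not cross it, so $C(c,c')$ is acyclic. The complex $C(c,c)$ has the following basis: the maps $\varphi_j\colon x_j\mapsto x_j$ in degree zero, and the components $\psi_j$ of the differential between $x_j$ and $x_{j+1}$ in degree one. Its differential sends $\varphi_j$ to $\pm\psi_{j-1}\pm\psi_j$, so its cohomology is one-dimensional.

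Thus $H^*C(c,Y(c,f))$ has dimension $\deg f$. By \eqref{eq:band}, $f(t)$ is not bijective on it, because $Y(c,f)\neq0$. It is therefore isomorphic to $A/(f)$, on which $g(t)$ is bijective.
\end{proof}

\section{Regions filled by curves}

This section is purely geometric. It is a version, for marked surfaces, of the classical construction of the subsurface filled by a family of curves.

For a closed set $F\subseteq S^1$ with at least three points, let $D(F)$ be the interior of its convex hull in $\HH$. The complement of $D(F)$ is a disjoint union of closed half-planes, one for each \emph{gap} (complementary interval) of $F$. The geodesics bounding these half-planes are the \emph{sides} of $D(F)$. We often use the following observation.
\begin{itemize}
\item[($*$)] A geodesic meets $D(F)$ if and only if $F$ has points strictly on both sides of it. If its endpoints also lie in $F$, then it is contained in $D(F)$.
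\end{itemize}

\begin{defn}
A \emph{wall} is a simple line in $\Sigma^\circ$ which is closed or joins stops at both ends. A \emph{domain} is a connected component of the complement of finitely many disjoint walls which contains a curve and has no spike. Here a \emph{spike} is an end pinched between two ends of walls running to the same stop. A \emph{region} is a finite, possibly empty, union of pairwise disjoint domains.
\end{defn}

Regions are open, so they do not contain their boundary walls. A geodesic which crosses a boundary wall of a region meets the region.

A component of the preimage of a domain has the form $D(F)$. Let $H$ be its stabiliser. The domain has compact closure in $\Sigma$, so $F\cap L=L(H)$. Walls end only at stops, so the absence of spikes says precisely that
\begin{equation}\label{eq:F}
F=L(H)\cup\bigcup_{m\in F}I_m,
\end{equation}
where $m$ runs over marked points. The domain is \emph{marked} if some $m$ occurs; then the union of the $I_m$ is dense in $F$. Otherwise the domain is \emph{unmarked}. In that case it is the interior of a compact subsurface with geodesic boundary, $H$ is non-abelian, and $F=L(H)$ is a Cantor set.

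\begin{defn}
A set $\cC$ of curves \emph{fills} a region $R$ if its members lie in $R$, each domain of $R$ contains one of them, and each line meeting $R$ crosses one of them. A member of $\cC$ is \emph{isolated} if it is closed and crosses no member of $\cC$, including itself.
\end{defn}

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item If $\cC$ fills $R$ and the members of $\cC$ lie in a region $R'$, then $R\subseteq R'$. In particular $\cC$ fills at most one region.
\item Every chain of regions is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A boundary wall of $R'$ crosses no member of $\cC$, so it misses $R$. Each domain of $R$ is connected and meets $R'$, so it lies in $R'$.

(2) If $R\subseteq R'$, a boundary wall of $R'$ cannot cross one of $R$, since it would then meet $R$. So the boundary walls of the regions in a chain are pairwise disjoint or equal. They are therefore finite in number, being disjoint, non-isotopic simple curves on a compact surface with finitely many possible endpoints. A region is a union of components of the complement of its boundary walls, which leaves finitely many possibilities.
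\end{proof}

\begin{prop}\label{prop:hull}
A set $\cC$ of curves with no isolated member fills a region, and some finite subset of $\cC$ with no isolated member fills the same region. If $\cC$ is finite, the domains of this region correspond to the connected components of the union of the curves in $\Sigma$, endpoints included.
\end{prop}

\begin{proof}
Suppose first that $\cC$ is finite, so that the union of its curves is a finite graph in $\Sigma$. Let $K$ be a component of the preimage of this graph in $\HH\cup\Omega$, and let $H$ be its stabiliser. As $K/H$ is compact, $H$ is finitely generated and the points added to $K$ by taking its closure in the disc are those of $L(H)$. Put
\[
F_K=L(H)\cup\bigcup_{m\in K}I_m,\qquad D_K=D(F_K).
\]

\emph{Step 1: each geodesic of $K$ lies in $D_K$.} Its endpoints lie in $F_K$. If it is an arc, they are interior points of intervals $I_m$. If it is closed, it is crossed by another geodesic of $K$. In both cases ($*$) applies.

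\emph{Step 2: let $\ell$ be a line, or an arc with no endpoint in $K$. If $\ell$ meets $D_K$, then it crosses a geodesic of $K$.} By ($*$), $F_K$ has points strictly on both sides of $\ell$. No endpoint of $\ell$ is interior to an $I_m$ with $m\in K$, so $K$ also has points strictly on both sides. Being connected, $K$ meets $\ell$ in $\HH$. Hence $\ell$ crosses a geodesic of $K$ or equals one. In the second case $\ell$ is closed, and is crossed by another geodesic of $K$.

\emph{Step 3: modulo $H$, the set $D_K$ has finitely many sides, and each is closed or joins two stops.} This is clear if $H$ is trivial. Otherwise $L(H)$ has finitely many $H$-orbits of gaps, and each gap is stabilised by an infinite cyclic subgroup whose axis joins its ends. If the gap contains no $I_m$ with $m\in K$, this axis is a side. If it contains one, it contains a periodic family of them. The spaces between these give finitely many orbits of sides, each joining two stops.

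\emph{Step 4: if $K'\neq K$ is another component, then $D_{K'}\cap D_K=\emptyset$.} By Step 2, $K'$ misses $D_K$, and each of its marked points lies in a gap of $F_K$. As $K'$ is connected, it lies beyond a single side of $D_K$. The endpoints of this side are not interior to any $I_m$. So $F_{K'}$ lies in the closure of the corresponding gap, and the claim follows.

By Step 4, no two sides of the various $D_K$ cross, and no side meets any $D_K$. By Step 3 the sides therefore project to finitely many disjoint walls, and the $D_K$ project to components of their complement. These components contain curves by Step 1, and have no spikes by the form of $F_K$. They make up a region, which $\cC$ fills by Steps 1 and 2.

Now let $\cC$ be arbitrary. By Lemma~\ref{lem:compare}(2), choose a finite subset $\cC_0$ with no isolated member whose region $R$ is maximal. Any $\gamma\in\cC$ lies in a finite subset of $\cC$ which contains $\cC_0$ and has no isolated member. By Lemma~\ref{lem:compare}(1) the region of that subset contains $R$, so it equals $R$. Thus $\gamma\subseteq R$, and $\cC$ fills $R$.
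\end{proof}

An unmarked domain need not contain a gradable simple curve. The next result shows that it always contains enough gradable curves.

\begin{prop}\label{prop:fill}
Every region is filled by the gradable curves that it contains.
\end{prop}

\begin{proof}
Let $D=D(F)$ be a lifted domain with stabiliser $H$, and let $\ell$ be a line meeting $D$. We find a gradable curve in $D$ crossing $\ell$. This also shows that $D$ contains a gradable curve, since it contains an arc or a closed curve, and a closed curve is a line.

If the domain is marked, then by ($*$) there are marked points of $F$ on both sides of $\ell$. The arc joining two such points lies in $D$ and crosses $\ell$.

Suppose the domain is unmarked. As $F$ is a Cantor set with countably many gaps, we can choose $\xi,\eta\in F$ strictly on opposite sides of $\ell$ which are not endpoints of gaps. Then $F$ has points strictly on both sides of the geodesic $\xi\eta$. Hence the path from $\xi$ to $\eta$ has a finite subpath $q$ with this property: every line containing $q$, with endpoints in $F$, crosses $\ell$ and lies in $D$.

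Since $H$ is non-abelian, every open set meeting $L(H)$ contains both fixed points of some non-trivial element of $H$. So there are $x,y\in H$ whose axes in $\tG$ lie beyond the two ends of $q$. The shortest path $b$ from the axis of $y$ to the axis of $x$ contains $q$. Let $\beta$ be its image in $\Gamma$. Let $\rho$ and $\sigma$ be the closed paths in $\Gamma$ traced by $x$ and $y$ from the terminal and initial vertices of $b$ respectively. The closed path
\[
\beta\,\rho\,\beta^{-1}\,\sigma\,\beta\,\rho^{-1}\,\beta^{-1}\,\sigma^{-1}
\]
has no backtracking, even cyclically. It represents the commutator $xyx^{-1}y^{-1}\in H$, whose axis $c$ therefore contains $b$. So $c$ lies in $D$ and crosses $\ell$.

In this closed path every passage through a vertex occurs equally often in its two directions. This is evident inside $\beta$, $\rho$ and $\sigma$. The eight junctions pair off under reversal:
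\[
(\beta,\rho)\leftrightarrow(\rho^{-1},\beta^{-1}),\quad
(\rho,\beta^{-1})\leftrightarrow(\beta,\rho^{-1}),\quad
(\beta^{-1},\sigma)\leftrightarrow(\sigma^{-1},\beta),\quad
(\sigma,\beta)\leftrightarrow(\beta^{-1},\sigma^{-1}).
\]
By \eqref{eq:delta} the sum of $\delta$ along the path is zero, so $c$ is gradable.
\end{proof}

\section{Thick subcategories corresponding to admissible pairs}

\begin{defn}
An \emph{admissible pair} $(R,Z)$ consists of a region $R$ and a set $Z$ of pairs $(c,f)$, where $c$ is a gradable simple closed curve disjoint from $R$ and $f\in\cP$. We require any two curves occurring in $Z$ to be disjoint or equal.

The full subcategory $\sT(R,Z)\subseteq\sD$ consists of the finite direct sums of shifts of
\begin{itemize}
\item the string and band objects whose curves lie in $R$, and
\item the band objects $Y(c,f^n)$ with $(c,f)\in Z$ and $n\geq1$.
\end{itemize}
\end{defn}

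A curve of $Z$ is allowed to be a boundary wall of $R$.

\subsection{The thick subcategory generated by a set of objects}

Let $\cX$ be a set of string and band objects, and $\cC$ the set of their curves. Removing the isolated curves from $\cC$ leaves a set with no isolated member. By Proposition~\ref{prop:hull} it fills a region $R_\cX$. Put
\[
Z_\cX=\{(c,f)\mid c\text{ is isolated in }\cC\text{ and }Y(c,f^n)\in\cX\text{ for some }n\}.
\]
An isolated curve is a line crossing no member of $\cC$, so it misses $R_\cX$. Hence $(R_\cX,Z_\cX)$ is admissible.

\begin{thm}\label{thm:gen}
For every set $\cX$ of string and band objects, $\thick(\cX)=\sT(R_\cX,Z_\cX)$.
\end{thm}

\begin{proof}
Write $R=R_\cX$ and $Z=Z_\cX$. By Theorem~\ref{thm:ind} it suffices to compare string and band objects. Let $Y$ be one of these, with curve $\gamma$.

($\supseteq$) The bands coming from $Z$ lie in $\thick(\cX)$ by Lemma~\ref{lem:tube}(1). Suppose $\gamma\subseteq R$, and let $M$ be a minimal complex with $\Hom^*(\cX,M)=0$. By Theorem~\ref{thm:supp}(1), no line of $\supp M$ crosses a member of $\cC$, so no such line meets $R$. In particular no such line crosses or equals $\gamma$. Theorem~\ref{thm:supp}(2) gives $\Hom^*(Y,M)=0$. By Lemmas~\ref{lem:min} and~\ref{lem:neeman}, $Y\in\thick(\cX)$.

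($\subseteq$) Suppose $Y\in\thick(\cX)$.

\emph{Claim: a wall $\omega$ which crosses no member of $\cC$ does not cross $\gamma$.} The object $Y$ is generated by a finite subset $\cX_0\subseteq\cX$. If $\omega$ joins two stops, or is closed and not gradable, let $M=X(\omega)$. Otherwise let $M=Y(\omega,g)$, where $g\in\cP$ does not occur as a parameter in $\cX_0$. By Lemma~\ref{lem:std}, $\supp M$ consists of the lifts of $\omega$. Theorem~\ref{thm:supp}(2) and Lemma~\ref{lem:tube}(2) give $\Hom^*(\cX_0,M)=0$. Hence $\Hom^*(Y,M)=0$, and the claim follows from Theorem~\ref{thm:supp}(1).

By the claim, $\gamma$ crosses no boundary wall of $R$. So either $\gamma\subseteq R$, and we are done, or $\gamma$ is disjoint from $R$. Assume the latter.

Suppose $\gamma$ is an arc, with endpoint $m$. The line joining the ends of $I_m$ projects to a wall, and this wall crosses exactly the curves ending at $m$. By the claim, some arc of $\cC$ ends at $m$. That arc lies in $R$, so $m\in F$ for some lifted domain $D(F)$ of $R$. Then $I_m\subseteq F$ by \eqref{eq:F}, and $\gamma$ meets $R$ by ($*$). This is a contradiction.

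So $Y=Y(\gamma,f^n)$ is a band object. The curve $\gamma$ crosses no member of $\cC$: the non-isolated members lie in $R$, and the claim applies to the isolated ones. By Lemma~\ref{lem:tube}(1), the non-zero object $Y(\gamma,f)$ lies in $\thick(\cX)$. Hence $\Hom^*(X,Y(\gamma,f))\neq0$ for some $X\in\cX$. By Theorem~\ref{thm:supp}(2) and Lemma~\ref{lem:std}, the curve of $X$ is $\gamma$. Thus $\gamma$ is an isolated member of $\cC$, and in particular is simple. By Lemma~\ref{lem:tube}(2) the parameter of $X$ is a power of $f$. So $(\gamma,f)\in Z$.
\end{proof}

\subsection{The partial order}

We write $(R,Z)\leq(R',Z')$ if $R\subseteq R'$ and every $(c,f)\in Z$ satisfies $c\subseteq R'$ or $(c,f)\in Z'$.

\begin{thm}\label{thm:main}
The map $(R,Z)\mapsto\sT(R,Z)$ is an isomorphism from the poset of admissible pairs to the lattice of all thick subcategories of $\sD$.
\end{thm}

\begin{proof}
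Let $(R,Z)$ be admissible, and let $\cX$ be the set of all string and band objects in $\sT(R,Z)$. The curves of $Z$ cross no curve of $\cX$. By Proposition~\ref{prop:fill}, every closed curve in $R$ is crossed by a gradable curve in $R$. So the non-isolated curves of $\cX$ are exactly the gradable curves in $R$, and these fill $R$. Hence $(R_\cX,Z_\cX)=(R,Z)$. It follows that $\sT(R,Z)$ determines $(R,Z)$, and that $\sT(R,Z)=\thick(\cX)$ is thick by Theorem~\ref{thm:gen}.

Every thick subcategory is generated by its string and band objects, so Theorem~\ref{thm:gen} also gives surjectivity.

Clearly $(R,Z)\leq(R',Z')$ implies $\sT(R,Z)\subseteq\sT(R',Z')$. Conversely, assume this inclusion. A curve which is not isolated for the smaller category is not isolated for the larger one. So all gradable curves in $R$ lie in $R'$, and $R\subseteq R'$ by Lemma~\ref{lem:compare}(1). The condition on $Z$ follows by considering the objects $Y(c,f)$.
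\end{proof}

Following \cite{Page}, a subcategory is \emph{Ext-connected} if any two of its indecomposable objects are joined by a chain of its indecomposable objects, in which neighbours have non-zero $\Hom^*$ in at least one direction.

\begin{cor}\label{cor:conn}
The category $\sT(R,Z)$ is finitely generated if and only if $Z$ is finite. It is the orthogonal direct sum of the categories $\sT(R_0,\emptyset)$, for the domains $R_0$ of $R$, and $\sT(\emptyset,\{(c,f)\})$, for $(c,f)\in Z$. Each of these summands is Ext-connected. Thus every non-zero Ext-connected thick subcategory is finitely generated, and is of exactly one of three kinds:
\begin{enumerate}
\item the category of a marked domain, which is generated by string objects;
\item the category of an unmarked domain, which contains only bands;
\item the category of a single tube on a simple closed curve.
\end{enumerate}
\end{cor}

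\begin{proof}
The first statement follows from Theorem~\ref{thm:gen}, since finitely many gradable curves fill $R$ by Propositions~\ref{prop:hull} and~\ref{prop:fill}. For a marked domain, the proof of Proposition~\ref{prop:fill} shows that arcs suffice.

By Lemma~\ref{lem:std} and \eqref{eq:F}, an object whose curve lies in $R_0$ has its support in the closure of $R_0$. A curve disjoint from $R_0$ does not cross this support. Orthogonality now follows from Theorem~\ref{thm:supp}(2) and Lemma~\ref{lem:tube}.

If two curves cross or share an endpoint, then one of them crosses the support of any object on the other. By Theorem~\ref{thm:supp}(1) there is a non-zero $\Hom^*$ in some direction. Any two gradable curves in $R_0$ belong to a finite set of gradable curves, with no isolated member, which fills $R_0$. The union of this set is connected by Proposition~\ref{prop:hull}, so $\sT(R_0,\emptyset)$ is Ext-connected. A tube is Ext-connected by Lemma~\ref{lem:tube}(1).
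\end{proof}

The categories of the first kind are those classified in \cite{Page}. The class of a connected arc-collection corresponds to the domain that it fills.

\subsection{Algebras of infinite global dimension}

Now let $\Lambda=\Lambda(\Gamma)$ be any finite-dimensional graded gentle algebra. A boundary component of $\Sigma$ without marked points passes only through corners between consecutive half-edges $h<h^+$. For each such component choose one of its corners, and insert a new half-edge between $h$ and $h^+$. Let it belong to a new edge $z$ whose other end is a new vertex of valency one, and give the new half-edges degree zero.

The resulting algebra $\hL$ has finite global dimension. Its surface $\widehat\Sigma$ is $\Sigma$ with one marked point added on each unmarked boundary component. We have $\Lambda=e\hL e$, where $e$ is the sum of the old idempotents.

Let $\beta_z$ be the arc which starts at the new marked point and runs once around its boundary component. Let $R_\Lambda$ be the complement in $\widehat\Sigma^\circ$ of the closed funnels at these boundary components.

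\begin{thm}\label{thm:nonsmooth}
\begin{enumerate}
\item The lattice of thick subcategories of $\per\Lambda$ is isomorphic to the poset of admissible pairs $(R,Z)\leq(R_\Lambda,\emptyset)$ on $\widehat\Sigma$.
\item If $\Lambda$ is ungraded, the lattice of thick subcategories of $\sD^b(\modu\Lambda)$ is isomorphic to the poset of admissible pairs $(R,Z)$ on $\widehat\Sigma$ such that $R$ contains every $\beta_z$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The functor $-\otimes^{\mathbf L}_\Lambda e\hL$ identifies $\per\Lambda$ with $\thick(e\hL)$. The summands of $e\hL$ are the string objects given by the edges of $\Gamma$. The preimage of the union of their arcs is connected, has stabiliser $G$, and contains exactly the old marked points. By the construction in Proposition~\ref{prop:hull} these arcs fill $R_\Lambda$. So $\thick(e\hL)=\sT(R_\Lambda,\emptyset)$, and Theorem~\ref{thm:main} applies.

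(2) The category $\modu\Lambda$ is the quotient of $\modu\hL$ by the Serre subcategory generated by the simple modules $S_z$. By \cite[Theorem 3.2]{Miyachi}, $\sD^b(\modu\Lambda)$ is the Verdier quotient of $\sD^b(\modu\hL)$ by the thick subcategory generated by the $S_z$. Its thick subcategories thus correspond to those of $\sD^b(\modu\hL)$ containing every $S_z$.

The radical of $e_z\hL$ is generated by the arrow at the first corner of the boundary component. Each further syzygy of $S_z$ is generated by the arrow at the next corner, until we return to $z$ and the resolution stops. So $S_z$ is a shift of $X(\beta_z)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
The argument of (2) also covers the Fukaya category of any graded marked surface of finite type with non-empty boundary in the sense of \cite{HKK}, including the fully wrapped case. By \cite[Section 3]{HKK}, such a category is, up to direct summands, the quotient of a category $\per\hL$ as above by arcs $\beta_z$, one for each fully marked boundary circle. For graded algebras of infinite global dimension we have treated $\per\Lambda$, but not the larger category of dg modules with finite-dimensional cohomology.
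\end{remark}

\section{Examples}

\begin{exm}
For the Kronecker algebra, $\Sigma$ is an annulus with one marked point on each boundary component, and its core curve $c$ is gradable. The domains are $\Sigma^\circ$, the two funnels, and the discs obtained by cutting along one wall joining the two boundary components. We recover the known list for $\sD^b(\mathbb P^1)$: the whole category, the subcategories generated by one line bundle, and one subcategory for each set of closed points. The two funnels supply the points $0$ and $\infty$, and the pairs $(c,f)$ supply the rest.
\end{exm}

\begin{exm}
Page \cite{Page} considers a quiver of type $\widetilde A_3$ whose surface is an annulus with marked points $m_1,m_2$ on one boundary component and $n_1,n_2$ on the other. Let $c$ be the core curve, and let $R_j$ be the domain which contains $c$ and has marked points $m_j$ and $n_j$. Page observes that the two corresponding subcategories share a band object. The only curve lying in both domains is $c$, so
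\[
\sT(R_1,\emptyset)\cap\sT(R_2,\emptyset)=\sT(\emptyset,\{c\}\times\cP).
\]
Thus an intersection of two finitely generated thick subcategories need not be finitely generated.
\end{exm}

\begin{exm}
Let $\Lambda$ be given by the quiver $1\rightrightarrows2\rightrightarrows3$, with arrows $a_1,a_2$ followed by $b_1,b_2$, and relations $a_1b_2=a_2b_1=0$. Then $\Sigma$ is a torus with one boundary component. The non-separating simple closed curves are indexed by $\mathbb P^1(\mathbb Q)$. They are all gradable and any two of them cross, while the boundary curve is not gradable. The unmarked domains are the interior of the convex core and, for each non-separating $c$, the pair of pants $P_c$ obtained by removing $c$ from it.

The thick subcategories containing no string object are therefore the following: zero, the category of all bands, and, for each $c$, one subcategory for each non-empty subset of $\cP\sqcup\{P_c\}$. By \cite{BD11}, for algebraically closed $\sk$ the category of all bands is the category of perfect complexes on the nodal cubic, so this list classifies the thick subcategories of the latter. For the curve $c$ which gives the smooth points of the cubic, $P_c$ gives the complexes supported at the node. This agrees with the theorem of Hopkins and Neeman.
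\end{exm}

\end{document}
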